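\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Xa}{\mathfrak{X}_\alpha}
\newcommand{\ee}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\col}{col}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

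\title{The distortion rank takes every non-zero countable value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 \textit{Mathematics Subject Classification}. Primary: 46B03, 46B06}
\thanks{\textit{Key words:} Distortion, Schreier families, spreading models}

\begin{abstract}
We determine the range of Dodos' distortion rank $AD(\cdot)$. For every ordinal $1\le\alpha<\omega_1$ we construct a reflexive space $\Xa$ with an unconditional basis such that $AD(Y)=\alpha$ for every subspace $Y$ with a basis. For $\beta<\alpha$, no such $Y$ can be distorted on $\cS_\beta$ sets by any factor greater than $1$. Beanland, Causey and Motakis obtained the values $\omega^\xi+1$ by means of higher order $\ell_1$ spreading models. The spaces $\Xa$ admit neither $\ell_1$ nor $c_0$ spreading models, and they solve two problems posed by these authors.
\end{abstract}
\maketitle

\section{Introduction}

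Let $(X,\|\cdot\|)$ be a Banach space with a basis, let $t>1$, and let $\cS_\xi$ be the Schreier family of order $\xi<\omega_1$. The space $X$ is called $t$-$\cS_\xi$ \emph{distortable} if it has an equivalent norm $|\cdot|$ with the following property: every normalized block sequence $(x_i)$ admits a set $E\in\cS_\xi$ and vectors $x,y\in[x_i]_{i\in E}$ with
$$\|x\|=\|y\|=1\quad\text{and}\quad |x|>t|y|.$$
The least such $\xi$ is denoted by $D_t(X)$, and the least $\xi$ which works for all $t>1$ by $AD(X)$. When there is no such ordinal, the value is $\omega_1$.

R.C. James \cite{J} showed that $\ell_1$ and $c_0$ cannot be distorted. The first arbitrarily distortable space was built by Th. Schlumprecht \cite{S}, and E. Odell and Schlumprecht \cite{OS1} then proved that $\ell_p$ is arbitrarily distortable for $1<p<\infty$. The rank $AD$ was proposed by P. Dodos and studied by K. Beanland, R. Causey and P. Motakis \cite{BCM}. It is countable exactly for the arbitrarily distortable spaces. The main theorem of \cite{BCM} states that certain reflexive spaces from \cite{ABM} have rank $\omega^\xi+1$ in all of their block subspaces. Its lower bound comes from a transfinite form of James' argument (see also \cite{JO}). That argument needs an $\ell_1$ or $c_0$ spreading model whose order is a power of $\omega$. Problems 1 and 2 of \cite{BCM}, in the numbering of the arXiv version, ask for a space of rank $1$, and for an arbitrarily distortable space of rank greater than $1$ which has neither kind of spreading model.

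We show that every conceivable value occurs, and that these spreading models are never needed.

\begin{theorem*}
For every ordinal $1\le\alpha<\omega_1$ there is a reflexive space $\Xa$ with a $1$-unconditional basis such that, for every infinite dimensional subspace $Y$ and every basis of $Y$,
$$AD(Y)=D_t(Y)=\alpha\qquad\text{for all }t>1.$$
Moreover, $\Xa$ admits neither an $\ell_1$ nor a $c_0$ spreading model.
\end{theorem*}

The value $0$ is trivially impossible and $AD(\ell_1)=\omega_1$, so the range of $AD$ is exactly $[1,\omega_1]$. The case $\alpha=1$ solves the first problem above, and each $\alpha\ge2$ solves the second. A variant of the construction has the same ranks and contains $\ell_1^\beta$ spreading models in every subspace for all $\beta<\alpha$ (Remark \ref{variant}).

Our substitute for $\ell_1$ spreading models is the following combinatorial result. For a family $\cH$ of finite sets we write $\|z\|_\cH=\sup_{F\in\cH}\sum_{i\in F}|z(i)|$.

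\begin{theorem*}
Let $1\le\beta<\omega_1$, let $r>1$, and let $1=L_0<L_1<\cdots$ be integers. There are a compact hereditary family $\cH$ on $\nn$ containing the singletons and a block sequence $(y_i)$ in $c_{00}$ with the following properties. No block sequence is an $\ell_1$ spreading model for $\|\cdot\|_\cH$. Nevertheless, if $E\in\cS_\beta$ and $z\in[y_i]_{i\in E}$, then the $\ell_1$ mass of $z$ on any union of $L_m$ members of $\cH$ is at most $r^{m+1}\|z\|_\cH$.
\end{theorem*}

Such a vector $z$ lives, up to a negligible error, on a single member of $\cH$, where the norm is that of $\ell_1$. We iterate $\cH$ along a tree of large finite depth. James' pigeonhole argument can then be run along the tree, and the order of the family plays no role in it. This is what removes the restriction to powers of $\omega$.

The norm of $\Xa$ borrows two known devices. The $\ell_2$-sum of mixed Tsirelson seminorms is due to Odell and Schlumprecht \cite{OS2}. Adding up the first $N$ seminorms on vectors supported after $N$ is due to G. Androulakis, Odell, Schlumprecht and N. Tomczak-Jaegermann \cite{AOST}. We use the second device at every node of the tree, and also in the construction of $\cH$. The use of $\ell_1$ averages and of rapidly increasing sequences of them goes back to \cite{S,GM}. Reflexive spaces with no $\ell_1$ spreading model whose subspaces all have large Bourgain $\ell_1$ index were constructed in \cite{AMP}.

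Section 2 fixes notation. In Section 3 we prove the second theorem above, and in Section 4 we turn it into a lower bound for the distortion indices. In Section 5 we list the properties of $\Xa$ and deduce the first theorem. Section 6 contains the definition of $\Xa$ and the proofs of these properties.

\section{Notation and basic facts}

\subsection{Notation}
Scalars are real. If $x$ is a function on a countable set and $E$ is a subset, $Ex$ is the restriction of $x$ to $E$, extended by zero. The $\ell_p$ norm is $\|\cdot\|_p$. We write $E<F$ if $\max E<\min F$, and likewise for integers and for supports of vectors. Given $f:\nn\to\nn$, an infinite set $\{i_1<i_2<\cdots\}$ is \emph{$f$-sparse} if $i_{l+1}>f(i_l)$ for all $l$. A basic sequence is an $\ell_1^\xi$ \emph{spreading model} if its subsequences indexed by members of $\cS_\xi$ are uniformly equivalent to $\ell_1$ bases. When $\xi=1$ we omit the order. The same terminology is used for $c_0$.

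Fix a free ultrafilter $\cU$ on $\nn$. If $\bu=(u_j)$ is a sequence and $p$ is a seminorm bounded on it, put
$$p(\bu;n)=\lim_{j_1,\cU}\cdots\lim_{j_n,\cU}p(u_{j_1}+\dots+u_{j_n}),\qquad p(\bu)=p(\bu;1).$$
This is subadditive in $n$, so $\lim_n p(\bu;n)/n$ exists. For norms we write $\|\bu;n\|$, $\|\bu\|$ and so on.

On a space with a $1$-unconditional basis we use the equivalent norms
$$|x|_n=\sup\Bigl\{\sum_{l=1}^n\|E_lx\|:E_1<\dots<E_n\text{ intervals}\Bigr\}.$$
An interval cuts at most two terms of a finite block sequence $(y_l)$, so
\begin{equation}\label{cut}
\Bigl|\sum_l y_l\Bigr|_n\le\sum_l\|y_l\|+2n\max_l\|y_l\|.
\end{equation}

\subsection{Schreier families}
These were introduced in \cite{AA}. The family $\cS_0$ consists of the sets with at most one element. The family $\cS_{\xi+1}$ consists of the unions $E_1\cup\dots\cup E_n$ with $n\le E_1<\dots<E_n$ and $E_l\in\cS_\xi$. For a limit ordinal $\xi$ one fixes $\xi_n\uparrow\xi$ and lets $\cS_\xi=\{E:n\le E\in\cS_{\xi_n}\text{ for some }n\}$. These families are hereditary and spreading. We need two more facts. The first is in \cite{OTW} (see also \cite[Proposition 1]{BCM}), and the second follows from the first and the definition.
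\begin{enumerate}[(S1)]
\item If $\delta\le\gamma$, there is $N$ such that $N\le E\in\cS_\delta$ implies $E\in\cS_\gamma$.
\item If $\gamma\ge1$ and $i\in\nn$, there are $\zeta<\gamma$ and $L$ such that each $E\in\cS_\gamma$ with $\min E\le i$ is a union of $L$ members of $\cS_\zeta$.
\end{enumerate}

Let $(x_i)$ be a basic sequence. We call a block sequence $\bu$ of $(x_i)$ \emph{$\gamma$-simple} if there are $\delta<\gamma$ and $L$ such that, for all large $j$, the set $\supp_{(x_i)}u_j$ is a union of at most $L$ successive members of $\cS_\delta$. Given finitely many $\gamma$-simple sequences, take one term from each, successively and far enough out. By (S1), the union of their supports belongs to $\cS_\gamma$, and a block sequence of sums of such terms is again $\gamma$-simple.

\section{Concentrating families}

A \emph{family} on a countable set $I$ is a non-empty hereditary collection $\cH$ of finite subsets of $I$. The unions of $L$ members of $\cH$ form a family $\cH^{[L]}$.

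\begin{definition}\label{height}
By recursion on $\gamma$, we say that $\cH$ has \emph{height at most $\gamma$} if for each $v\in I$ there is a finite, possibly empty, list $\cH_1,\dots,\cH_m$ of subfamilies of $\cH$ of height less than $\gamma$ with this property: whenever $v\in F\in\cH$, there are $F_l\in\cH_l$ with $F\setminus\{v\}\subset F_1\cup\dots\cup F_m$. The \emph{height} of $\cH$ is the least such $\gamma$.

We say that $\cH$ has \emph{property} (BS) if $\|\bw;n\|_\cH=o(n)$ for every $\|\cdot\|_\cH$-bounded sequence $\bw$ of non-negative elements of $\ell_1(I)$ which tends to zero coordinatewise along $\cU$.
\end{definition}

Passing to a subfamily does not increase the height. A family which has a height is compact in $2^I$. Indeed, by induction the unions $F_1\cup\dots\cup F_m$ above form a compact family, so no infinite set containing $v$ lies in the closure of $\cH$.

The second theorem of the introduction is contained in the next one.

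\begin{theorem}\label{conc}
Let $1\le\beta<\omega_1$, $r>1$ and $1=L_0<L_1<\cdots$. There are a family $\cH$ on $\nn$ which contains the singletons, has height at most $\beta$ and has property {\rm(BS)}, and a block sequence $(y_i)$ in $c_{00}$, such that
$$\|z\|_{\cH^{[L_m]}}\le r^{m+1}\|z\|_\cH\qquad(m\ge0,\ E\in\cS_\beta,\ z\in[y_i]_{i\in E}).$$
\end{theorem}

\begin{proof}
Enlarging $L_1,L_2,\dots$, we may assume that $L_mL_n\le L_{m+n}$. Choose numbers $r_\gamma\in(1,r]$, strictly increasing in $\gamma\le\beta$. Then choose an injection $\nu:[0,\beta)\to\nn$ with
\begin{equation}\label{nu}
\sum_{\delta<\beta}\ \sum_{n\ge\nu(\delta)}(r_\delta/r_{\delta+1})^n\le1/2.
\end{equation}
Let $\Lambda_\gamma=\{(\delta,n):\delta<\gamma,\ n\ge\nu(\delta)\}$. Only finitely many of these pairs have $n$ below a given bound.

\emph{The construction.} For $\gamma\le\beta$ we define a set $I_\gamma$, a map $\col:I_\gamma\to\nn$ with finite non-empty fibres called columns, a function $\mu_\gamma:I_\gamma\to(0,\infty)$, and a family $\cH_\gamma$ on $I_\gamma$ containing the singletons. These data give $1$-unconditional norms on $c_{00}$,
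$$K^\gamma_n(a)=\|\mu_\gamma\cdot(a\circ\col)\|_{\cH_\gamma^{[L_n]}}\qquad(n\ge0).$$
We also put
$$B^0=\sup_{n\ge0}r_0^{-n}K^0_n,\qquad B^\gamma=\sum_{(\delta,n)\in\Lambda_\gamma}r_\gamma^{-n}K^\delta_n\quad(\gamma>0).$$
Let $I_0=\nn$, $\col(i)=i$, $\mu_0=1$ and $\cH_0=\cS_0$. For $\gamma>0$ we use a non-decreasing unbounded function $N=N_\gamma:\nn\to\nn$ with $N(1)\ge\nu(0)$, to be specified below. Let
$$I_\gamma=\{(\delta,n,v):(\delta,n)\in\Lambda_\gamma,\ v\in I_\delta,\ n\le N(\col v)\},$$
with $\col(\delta,n,v)=\col v$ and $\mu_\gamma(\delta,n,v)=r_\gamma^{-n}\mu_\delta(v)$. The points with given $(\delta,n)$ form a \emph{row}, which we identify with a subset of $I_\delta$. A finite set $F$ belongs to $\cH_\gamma$ if its trace on each row $(\delta,n)$ belongs to $\cH_\delta^{[L_n]}$ and it meets only rows with $n\le N(\min\col F)$.

The members of $\cH_\gamma$ through a given point lie in a fixed finite set of rows. The trace of $\cH_\delta$ on a row $(\delta,n)$ is a subfamily of $\cH_\gamma$. By induction, $\cH_\gamma$ therefore has height at most $\gamma$.

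\emph{The estimate.} Whatever the functions $N_\gamma$ are, we have
\begin{equation}\label{KB}
K^\gamma_m\le r_\gamma^mB^\gamma,\qquad B^\gamma\le2B^\zeta\quad(\zeta\le\gamma).
\end{equation}
For $\gamma=0$ this is clear. For $\gamma>0$ the first inequality follows from $K^\gamma_m\le\sum_{\Lambda_\gamma}r_\gamma^{-n}K^\delta_{n+m}$. We prove the second by induction on $\gamma>\zeta$. The terms of $B^\gamma$ with $\delta<\zeta$ add up to at most $B^\zeta$. A term with $\delta\ge\zeta$ is at most $2(r_\delta/r_{\delta+1})^nB^\zeta$, so \eqref{nu} applies. In particular each $B^\gamma$ is finite.

We now choose $N_\gamma$, recursively, so that
\begin{equation}\label{BK}
B^\gamma(a)\le rK^\gamma_0(a)\qquad\text{whenever }\supp a\in\cS_\gamma.
\end{equation}
This holds for $\gamma=0$. Let $\gamma>0$, fix $i$, and take $\zeta$ and $L$ from (S2). Suppose that $\supp a\in\cS_\gamma$ and $\min\supp a=i$. By \eqref{BK} for $\zeta$,
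$$B^\zeta(a)\le LrK_0^\zeta(a)\le Lr\,r_\gamma^{\nu(\zeta)}B^\gamma(a).$$
By the definition of $\cH_\gamma$, the terms of $B^\gamma(a)$ with $n\le N(i)$ add up to at most $K^\gamma_0(a)$. Separating $\delta<\zeta$ from $\delta\ge\zeta$ as before, we see that the other terms add up to at most
$$\Bigl((r_\zeta/r_\gamma)^{N(i)}+2\sum_{(\delta,n)\in\Lambda_\gamma,\ n>N(i)}(r_\delta/r_{\delta+1})^n\Bigr)B^\zeta(a).$$
If $N(i)$ is large enough, independently of $a$, this is at most $(1-1/r)B^\gamma(a)$. This gives \eqref{BK}.

\emph{Property} (BS). Let $\bw$ be as in Definition \ref{height}, with $\|w_j\|_{\cH_\gamma}\le1$. If $\gamma=0$, then $\|\bw;n\|_\infty\le1$. Let $\gamma>0$. For a row $\rho=(\delta,n)$, let $\|w\|_\rho$ be the $\cH_\delta^{[L_n]}$-norm of the restriction of $w$ to $\rho$. Columns are finite and $N$ is unbounded, so $\sum_\rho\|\bw\|_\rho\le1$. Fix a finite set $R$ of rows and let $\sigma=\sum_{\rho\notin R}\|\bw\|_\rho$. Let $q(w)$ be the $\cH_\gamma$-norm of the restriction of $w$ to the rows outside $R$.

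Given $w\in\ell_1(I_\gamma)$ and $\ee>0$, choose a finite set $A$ outside which $w$ has mass less than $\ee$. On a member of $\cH_\gamma$ which misses $A$, the mass of $w+w_j$ is at most $1+\ee$. The members which meet $A$ lie in a fixed finite set of rows. Hence
$$\lim_{j,\cU}q(w+w_j)\le\max\{q(w),1\}+\sigma,$$
and so $q(\bw;n)\le1+n\sigma$. By the inductive hypothesis, $\|\bw;n\|_\rho=o(n)$ for every $\rho\in R$. Since $\sigma$ can be made arbitrarily small, $\|\bw;n\|_{\cH_\gamma}=o(n)$.

Finally, enumerate $I_\beta$ column by column, let $\cH=\cH_\beta$, and let $y_i$ be the restriction of $\mu_\beta$ to the $i$th column. The required estimate follows from \eqref{KB} and \eqref{BK}.
\end{proof}

We shall use the theorem in the following form.

\begin{definition}\label{concdef}
Let $A=(A_J)_{J\ge1}$ be a sequence of positive numbers. A family $\cG$ on $\nn$ containing the singletons is \emph{$(\beta,\ee,A)$-concentrating} if for every $f:\nn\to\nn$ there are an $f$-sparse set $M$ and a block sequence $(y_i)$ in $c_{00}(M)$ with the following property. If $p$ is a seminorm on $c_{00}(M)$ satisfying
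\begin{equation}\label{control}
p(z)\le2^{-J}\|z\|_1+A_J\|z\|_\cG\qquad(z\in c_{00}(M),\ J\ge1),
\end{equation}
then for all $E\in\cS_\beta$ and $z\in[y_i]_{i\in E}$ there is $G\in\cG$ with $p(z-Gz)\le\ee\|Gz\|_1$.
\end{definition}

\begin{corollary}\label{families}
For all $1\le\beta<\omega_1$, $\ee>0$ and $A$, there is a $(\beta,\ee,A)$-concentrating family of height at most $\beta$ with property {\rm(BS)}.
\end{corollary}

\begin{proof}
Choose $1=L_0<L_1<\cdots$ with $L_m\ge2^mA_{m+1}$ for $m\ge1$. Then choose $r>1$ with
$$\sum_{m\ge0}(r^{m+2}-1)(2^{-m-1}+A_{m+1}/L_m)\le\ee.$$
Let $\cH$ and $(y_i)$ be given by Theorem \ref{conc}. Fix $\kappa:\nn\to\nn$ with all fibres infinite. Let $\cG$ consist of the sets which $\kappa$ maps injectively onto members of $\cH$. Pulling back the lists in Definition \ref{height} in the same way shows, by induction, that $\cG$ has height at most $\beta$.

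To check (BS), write $\overline w(v)=\sup\{w(i):\kappa(i)=v\}$ for $w\ge0$, so that $\|w\|_\cG=\|\overline w\|_\cH$. Let $\bw$ be as in Definition \ref{height} with $\|w_j\|_\cG\le1$, and let $c$ be the pointwise limit of $\overline{w_j}$ along $\cU$. Then $\|c\|_\cH\le1$. Put $w_j'=\min\{w_j,c\circ\kappa\}$ and $w''_j=w_j-w_j'$. The sequence $\overline{w_j''}=(\overline{w_j}-c)^+$ is coordinatewise null along $\cU$, so $\|\bw'';n\|_\cG=o(n)$. Moreover,
$$\sum_lw'_{j_l}\le c\circ\kappa+\sum_{l<l'}\min\{w_{j_l},w_{j_{l'}}\}$$
and $\lim_{j',\cU}\|\min\{w_j,w_{j'}\}\|_1=0$ for each $j$. Thus $\|\bw';n\|_\cG\le1$, and (BS) follows.

Given $f$, choose an $f$-sparse set $M=\{i_1<i_2<\cdots\}$ with $\kappa(i_l)=l$. Then $\kappa$ identifies the restriction of $\cG$ to $M$ with $\cH$, and we regard $(y_i)$ as a sequence in $c_{00}(M)$. Let $p$ and $z$ be as in Definition \ref{concdef}, with $\|z\|_\cG=1$. Choose $G_1,G_2,\ldots\in\cG$ so that $G_l$ maximizes $a_l=\|G_lz\|_1$ among the members disjoint from the earlier ones. These sets cover $\supp z$, and
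$$1=a_1\ge a_2\ge\cdots,\qquad a_2+\dots+a_{L_{m+1}}\le r^{m+2}-1.$$
The vector $z_m=\sum_{L_m<l\le L_{m+1}}G_lz$ therefore satisfies $\|z_m\|_1\le r^{m+2}-1$ and $\|z_m\|_\cG\le a_{L_m+1}\le(r^{m+2}-1)/L_m$. Applying \eqref{control} to $z_m$ with $J=m+1$ and summing over $m\ge0$, we get $p(z-G_1z)\le\ee$.
\end{proof}

\section{Concentrating families and distortion}

Let $Y$ be a Banach space with a basis, and let $\cG$ be a family on $\nn$ containing the singletons. We write $\nn^{\le h}$ for the tree of sequences $s$ in $\nn$ of length $|s|\le h$.

\begin{definition}\label{system}
A \emph{$\cG$-system of depth $h$} is a collection $(V_s)_{s\in\nn^{\le h}}$ of non-empty subsets of $Y$ such that $\sum_{i\in G}a_ig_i\in V_s$ whenever $|s|<h$, $G\in\cG$, $g_i\in V_{s\cat i}$ and $\sum_{i\in G}|a_i|=1$.

The system is \emph{$A$-controlled} if $1\le\|x\|\le10$ on $V_\varnothing$ and the following holds. For each $s$ with $|s|<h$ and each choice of $g_i\in V_{s\cat i}$, $i\in\nn$, there is $f$ such that, for every $f$-sparse $M$, the sequence $(g_i)_{i\in M}$ is a block sequence and $p(z)=\|\sum_iz(i)g_i\|$ satisfies \eqref{control}.
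\end{definition}

Note that $V_{s\cat i}\subset V_s$. The next lemma is James' argument, carried out along the tree.

\begin{lemma}\label{james}
Let $(V_s)$ be a $\cG$-system of depth $ab$, let $p$ be a norm with $1\le p\le C$ on $V_\varnothing$, and let $\theta>1$ satisfy $\theta^a>C$. There are $\lambda\ge1$ and $s_0$ with $|s_0|\le(a-1)b$ such that $p\ge\lambda$ on $V_{s_0}$ and the sets
$$V'_s=\{x\in V_{s_0\cat s}:p(x)<\theta\lambda\},\qquad|s|\le b,$$
form a $\cG$-system of depth $b$.
\end{lemma}

\begin{proof}
Let $\lambda(s)=\inf_{V_s}p\in[1,C]$. Since $\theta^a>C$, there is a node $s_0$ of one of the lengths $0,b,\dots,(a-1)b$ such that $\lambda(s_0\cat s)<\theta\lambda(s_0)$ for all $s$ of length $b$. With $\lambda=\lambda(s_0)$, all the sets $V'_s$ are non-empty. They form a system by the triangle inequality.
\end{proof}

\begin{proposition}\label{lower}
Let $1\le\beta<\omega_1$. Suppose that, for infinitely many $d$, there are a $(\beta,1/d,A)$-concentrating family $\cG$ and an $A$-controlled $\cG$-system of depth $d^2$ in $Y$. Then $Y$ is not $t$-$\cS_\beta$ distortable for any $t>1$.
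\end{proposition}

\begin{proof}
Let $|\cdot|$ be an equivalent norm, scaled so that $\|\cdot\|\le|\cdot|\le C\|\cdot\|$. Fix $\theta>1$ and one of the given $d$ with $d>C$ and $\theta^d>10C$. Apply Lemma \ref{james} to $\|\cdot\|$ with $a=b=d$. Then apply it to the resulting system and $|\cdot|$, with $a=d$ and $b=1$. We obtain $\lambda_1,\lambda_2\ge1$, a node $s$ and vectors $g_i\in V_{s\cat i}$ such that
$$\lambda_1\le\|x'\|\le\theta\lambda_1\quad\text{and}\quad\lambda_2\le|x'|\le\theta\lambda_2$$
whenever $x'=\sum_{i\in G}a_ig_i$ with $G\in\cG$ and $\sum_{i\in G}|a_i|=1$.

Take $f$ from Definition \ref{system}, and then $M$ and $(y_j)$ from Definition \ref{concdef}. The vectors $x_j=\sum_iy_j(i)g_i$ form a block sequence. Let $x=\sum_iz(i)g_i$ be a non-zero vector of $[x_j]_{j\in E}$, where $E\in\cS_\beta$. There is $G\in\cG$ such that $x'=\sum_{i\in G}z(i)g_i$ satisfies $\|x-x'\|\le\|Gz\|_1/d$. Scale $x$ so that $\|Gz\|_1=1$. Then both $\|x\|/\lambda_1$ and $|x|/\lambda_2$ lie in $[1-C/d,\theta+C/d]$. Hence any two unit vectors $x,y\in[x_j]_{j\in E}$ satisfy
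$$\frac{|x|}{|y|}\le\Bigl(\frac{\theta+C/d}{1-C/d}\Bigr)^2.$$
This is less than $t$ if $\theta$ is close to $1$ and $d$ is large.
\end{proof}

\section{Computing the distortion indices}

The space $\Xa$ is defined in the last section, where we prove the following.

\begin{proposition}\label{properties}
For each $1\le\alpha<\omega_1$ there is a space $\Xa$ with a $1$-unconditional basis and the following properties.
\begin{enumerate}[(i)]
\item For every $t>1$ there is $n$ such that every normalized block sequence $(x_i)$ admits $E\in\cS_\alpha$ and unit vectors $x,y\in[x_i]_{i\in E}$ with $|x|_n>t$ and $|y|_n<3$.
\item Every normalized block sequence $\bu$ satisfies $\|\bu;n\|\to\infty$ and $\|\bu;n\|=o(n)$.
\item Every block subspace satisfies the hypothesis of Proposition \ref{lower} for all $1\le\beta<\alpha$.
\end{enumerate}
\end{proposition}

\begin{theorem}\label{main}
The space $\Xa$ is reflexive and admits neither an $\ell_1$ nor a $c_0$ spreading model. If $Y$ is an infinite dimensional subspace with a basis, then $AD(Y)=D_t(Y)=\alpha$ for all $t>1$.
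\end{theorem}

\begin{proof}
By (i) and James' theorem \cite{J}, no block sequence is equivalent to the basis of $\ell_1$ or $c_0$. Since the basis is unconditional, $\Xa$ is reflexive. Thus every normalized basic sequence $(y_i)$ is weakly null. Given $\ee>0$, there are then a subsequence $(y_{i_l})$ and a normalized block sequence $(x_l)$ in $\Xa$ such that the map $U:x_l\mapsto y_{i_l}$ satisfies $\|Ux-x\|\le\ee\|x\|$ on $[x_l]$. In particular, (ii) excludes $\ell_1$ and $c_0$ spreading models.

Let $t$ and $n$ be as in (i). Apply this perturbation to an arbitrary normalized block sequence of the basis of $Y$, with $\ee$ small in terms of $n$. As $\cS_\alpha$ is spreading, we find $E\in\cS_\alpha$ and two unit vectors in $[y_i]_{i\in E}$ whose $|\cdot|_n$-norms have ratio greater than $t/4$. Hence $AD(Y)\le\alpha$.

Now let $1\le\beta<\alpha$ and let $|\cdot|$ be an equivalent norm on $Y$. Apply the perturbation to the normalized basis of $Y$. By (iii) and Proposition \ref{lower}, there is a block sequence of $(x_l)$ such that $|Ux|/\|x\|$ varies by a factor of at most $1+\ee$ on each of its spans over $\cS_\beta$ sets. Its image under $U$ is a block sequence in $Y$, and $|y|/\|y\|$ varies by a factor of at most $(1+\ee)^2/(1-\ee)$ on the corresponding spans. So $Y$ is not $t$-$\cS_\beta$ distortable for any $t>1$. For $\beta=0$ this is trivial. Thus $\alpha\le D_t(Y)\le AD(Y)\le\alpha$.
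\end{proof}

\begin{remark}\label{variant}
By (S2), the family $\cS_\beta$ has height at most $\beta$. It is also $(\beta,\ee,A)$-concentrating: take the unit vectors of $c_{00}(M)$ as $(y_i)$, and $G=\supp z$. Section 6 uses property (BS) only to prove that $\|\bu;n\|=o(n)$. We may therefore run the construction with Schreier families in place of those from Corollary \ref{families}. The result is a reflexive space with the same indices as in Theorem \ref{main}. In it, the sequences $(g_i)_{i\in M}$ of Definition \ref{system} are $\ell_1^\beta$ spreading models, so every infinite dimensional subspace contains one for each $\beta<\alpha$.
\end{remark}

Our lower bound uses copies of $\ell_1^n$, and our examples have constant $D_t$. The method therefore does not address the following questions.

\begin{problem}
Which values does $AD$ take on superreflexive spaces?
\end{problem}

\begin{problem}
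Which functions $t\mapsto D_t(X)$ occur?
\end{problem}

\section{The spaces $\Xa$}

\subsection{The norm}
Let $m_k=4^{k^2}$ and $n_1=2$, and put
$$C_k=8n_k^{m_{k+1}+1},\qquad n_{k+1}=(4m_{k+2}C_k)^2,\qquad A_k=21C_k.$$
Then $\sum_{k>J}1/m_k\le2/m_{J+1}\le1/2$ for $J\ge0$, and $m_k\le\log_2n_k$ for $k\ge2$.

If $\alpha\ge2$, let $(\beta_d)_{d\in\nn}$ list every ordinal in $[1,\alpha)$ infinitely often. Let $h_d=d^2$, and let $\cG_d$ be given by Corollary \ref{families} for $(\beta_d,1/d,A)$. If $\alpha=1$, let $h_d=0$ for all $d$; no families are needed in this case.

Let $T_d$, $d\in\nn$, be disjoint copies of the trees $\nn^{\le h_d}$. Maximal nodes are called \emph{leaves}, and the others \emph{internal}. We identify the set of the leaves of all the trees with $\nn$, in such a way that $1\in T_1$. For $N\ge0$, let $T_d^N$ be the finite set of nodes of $T_d$ all of whose entries are at most $N$.

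For $w\in\ell_1$ and $N\ge0$, let $\rho^N_k(w)=|w(k)|$ if $k$ is a leaf. For internal $s\in T_d$ define recursively
$$\rho^N_s(w)=\sup_{N<G\in\cG_d}\ \sum_{i\in G}\rho^0_{s\cat i}(w).$$
Put $Q^N_d=\sum_{s\in T^N_d}\rho^N_s$. Its summands depend on disjoint sets of leaves. So, for a leaf $k$ extending $s\in T_d$,
$$|w(k)|\le\rho^0_s(w)\le Q^0_d(w),\qquad Q^N_d(w)\le\sum_{k'\in T_d}|w(k')|.$$
For internal $s$ and $N\le N'$ we have $\rho^N_s\le\rho^{N'}_s+\sum_{N<i\le N'}\rho^0_{s\cat i}$. By induction from the leaves, if $s\in T_d^{N'}$ then $\rho_s^0$ is at most the sum of $\rho^{N'}_{s'}$ over all $s'\in T_d^{N'}$ which equal or extend $s$. These two inequalities give
\begin{equation}\label{Q}
Q^N_d\le Q^{N'}_d\quad(N\le N'),\qquad\sum_{s\in S}\rho^0_s\le Q^N_d\quad(S\subset T_d^N\text{ an antichain}).
\end{equation}

Given a $1$-unconditional norm $\|\cdot\|\le\|\cdot\|_1$ on $c_{00}$ and $J\ge0$, define $\pi_Jx\in\ell_1$ by $\pi_Jx(k)=|x|_{n_k}/m_k$ for $k>J$, and $\pi_Jx(k)=0$ otherwise. Put
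$$P^J_d(x)=\sup_{N\ge0}Q^N_d\bigl(\pi_J((N,\infty)x)\bigr),\qquad R_J(x)=\max\Bigl\{\|x\|_\infty,\Bigl(\sum_dP^J_d(x)^2\Bigr)^{1/2}\Bigr\}.$$
Start from $\|\cdot\|_\infty$ and repeatedly replace the norm by the corresponding $R_0$. This gives an increasing sequence of $1$-unconditional norms bounded by $\|\cdot\|_1$. Its limit satisfies
$$\|x\|=R_0(x),$$
and $\Xa$ is the completion of $c_{00}$ in this norm.

Write $p_s(x)=\rho^0_s(\pi_0x)$. In particular, $p_k(x)=|x|_{n_k}/m_k$ for a leaf $k$. The seminorms $p_s$, $P^J_d$ and $R_J$ are $1$-unconditional and bounded by $\|\cdot\|$. By \eqref{Q}, every bounded block sequence $\bu$ satisfies
\begin{equation}\label{anti}
\sum_{s\in S}p_s(\bu)\le\|\bu\|\qquad(S\subset T_d\text{ an antichain}).
\end{equation}

The following inequality allows us to ignore the first $J$ leaves.

\begin{lemma}\label{basic}
Let $J\ge1$ and $\eta\ge0$, and let $y_1<\dots<y_n$ satisfy $\|y_l\|\le\lambda_l\le B$. Suppose that $R_J(\sum_{l\in F}y_l)\le\eta\sum_{l\in F}\lambda_l+B$ for all $F$. Then
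$$\Bigl|\sum_ly_l\Bigr|_{n_J}\le\Bigl(\frac1{m_{J+1}}+2\eta\Bigr)\sum_l\lambda_l+C_JB.$$
\end{lemma}

\begin{proof}
Let $R^{(L)}(x)$ be the supremum of $\sum_{i\le L}R_J(E_ix)$ over successive intervals $E_i$. Since $\|x\|\le\sum_{k\le J}p_k(x)+R_J(x)\le\frac12|x|_{n_J}+R_J(x)$, we have $|x|_L\le\frac12|x|_{Ln_J}+R^{(L)}(x)$ for all $x$ and $L$. Iterating $m_{J+1}$ times gives
$$|x|_{n_J}\le m_{J+1}^{-1}|x|_L+2R^{(L)}(x),\qquad L=C_J/8.$$
For $x=\sum y_l$, \eqref{cut} gives $|x|_L\le\sum\lambda_l+2LB$. The same reasoning gives $R^{(L)}(x)\le\eta\sum\lambda_l+3LB$.
\end{proof}

Next we recall the standard construction of $\ell_1$ averages.

\begin{lemma}\label{averages}
Let $\bu$ be a normalized block sequence and $r\in\nn$. Then $\|\bu;n\|\to\infty$, and $|\bu;n|_r\le2\|\bu;n\|$ for infinitely many $n$.
\end{lemma}

\begin{proof}
The function $\phi(n)=\|\bu;n\|$ is non-decreasing, and $\phi(n_k)\ge n_k/m_k\ge n_k/\log_2n_k$ for $k\ge2$. So $\phi(n)$ is not $O(n^c)$ for any $c<1$. With $L=6r$, it follows that $\phi(Ln)\ge\frac23L\phi(n)$ for infinitely many $n$. For these $n$, \eqref{cut} gives $|\bu;Ln|_r\le(L+2r)\phi(n)\le2\phi(Ln)$.
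\end{proof}

\subsection{Tests and tame sequences}
For each $d$ for which $\cG_d$ is defined, fix a countable collection of subfamilies of $\cG_d$ which contains $\cG_d$ and is closed in the following sense. With each member $\cH$ it contains, for every point, a list witnessing the height of $\cH$ as in Definition \ref{height}. A \emph{test} in $T_d$ is a pair $\tau=(s,\cH)$, where $s\in T_d$ is internal and $\cH$ is in this collection. Its height is that of $\cH$. For a bounded block sequence $\bu$ put
$$q^K_\tau(x)=\sup_{K<G\in\cH}\ \sum_{i\in G}p_{s\cat i}(x),\qquad\Delta_\tau(\bu;n)=\lim_{K\to\infty}q^K_\tau(\bu;n),$$
and $\Delta_\tau(\bu)=\Delta_\tau(\bu;1)$. Note that $q_\tau^K\le p_s$. When $\cH=\cG_d$ we write $q^K_s$ and $\Delta_s$, so that $q^K_s(x)=\rho^K_s(\pi_0x)$. Finally, let $c_s(\bu)=(p_{s\cat i}(\bu))_{i\in\nn}$. By \eqref{anti}, $\|c_s(\bu)\|_1\le\|\bu\|$.

\begin{lemma}\label{c0}
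Let $\bu$ be a bounded block sequence and $\tau=(s,\cH)$ a test. Suppose that $\Delta_{\tau'}(\bu)=0$ for all tests $\tau'=(s,\cH')$ of smaller height. Then $\Delta_\tau(\bu;n)\le\Delta_\tau(\bu)$ for all $n$.
\end{lemma}

\begin{proof}
Fix $K$ and let $\sigma_K=\|(K,\infty)c_s(\bu)\|_1$. Given $x\in c_{00}$ and $\ee>0$, choose $K'>K$ with $\sum_{i>K'}p_{s\cat i}(x)<\ee$. Let $K<G\in\cH$. If $G>K'$, then $\sum_{i\in G}p_{s\cat i}(x+u_j)\le\ee+q^K_\tau(u_j)$. Otherwise $G$ meets $(K,K']$. The lists for the points of $(K,K']$ give tests $\tau_1,\dots,\tau_m$ of smaller height, independent of $G$, such that for every $K''\ge K'$
$$\sum_{i\in G}p_{s\cat i}(x+u_j)\le q^K_\tau(x)+\sum_{K<i\le K''}p_{s\cat i}(u_j)+\sum_{l\le m}q^{K''}_{\tau_l}(u_j).$$
Take the supremum over $G$ and the limit in $j$, and then let $K''\to\infty$ and $\ee\to0$. We get
$$\lim_{j,\cU}q^K_\tau(x+u_j)\le\max\{q^K_\tau(x),q^K_\tau(\bu)\}+\sigma_K.$$
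Hence $q^K_\tau(\bu;n)\le q^K_\tau(\bu)+n\sigma_K$. Now let $K\to\infty$.
\end{proof}

Let $\cP$ be the countable set of all the seminorms $|\cdot|_n$, $p_s$, $q^K_\tau$ and $P^J_d$. Let $\bv^1,\dots,\bv^L$ be bounded block sequences and let $b_1,\dots,b_L$ be scalars, not all zero. By diagonalization there is a block sequence $\bw$, whose terms have the form $\sum_lb_lv^l_{j_l}$ with successive summands, such that
$$p(\bw)=\lim_{j_1,\cU}\cdots\lim_{j_L,\cU}p\Bigl(\sum_lb_lv^l_{j_l}\Bigr)\qquad(p\in\cP).$$
We denote any such sequence by $\bigoplus_lb_l\bv^l$. It is $\gamma$-simple if all the $\bv^l$ are.

The next proposition is the main step in the upper bound.

\begin{proposition}\label{kill}
Let $(x_i)$ be a normalized block sequence and $1\le\gamma<\omega_1$. There is a normalized block sequence $\bu$ of $(x_i)$, with $\supp_{(x_i)}u_j\in\cS_\gamma$ for all $j$, such that $|\bu|_n\le2$ for all $n$ and $\Delta_\tau(\bu)=0$ for all tests $\tau$ of height less than $\gamma$.
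\end{proposition}

\begin{proof}
We use induction on $\gamma$.

\emph{Step 1.} We find normalized $\gamma$-simple sequences $\bv^r$, $r\in\nn$, with
\begin{equation}\label{array}
|\bv^r|_r\le2,\qquad\lim_{r\to\infty}\Delta_\tau(\bv^r)=0\quad\text{for all $\tau$ of height less than }\gamma.
\end{equation}
Enumerate these tests and fix $r$. Let $\delta<\gamma$ bound the heights of the first $r$ of them. Take $\bu'$ from the inductive hypothesis for $\delta$, or $\bu'=(x_i)$ if $\delta=0$. By Lemma \ref{c0}, $\Delta_\tau(\bu';n)\le1$ for these $r$ tests and all $n$. By Lemma \ref{averages}, there is $n$ with $\|\bu';n\|\ge r$ and $|\bu';n|_r\le2\|\bu';n\|$. Let $\bv^r$ be the normalization of $\bigoplus_{l\le n}\bu'$.

\emph{Step 2.} We find normalized $\gamma$-simple sequences $\bw^r$ which satisfy \eqref{array} and also
\begin{equation}\label{tight}
\lim_{K\to\infty}\limsup_{r\to\infty}\|(K,\infty)c_s(\bw^r)\|_{\cG_d}=0\qquad(s\in T_d\text{ internal},\ d\in\nn).
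\end{equation}
Passing to a subsequence in $r$, we may assume that for each $s$ the sequence $c_s(\bv^r)$ converges pointwise to some $c_s\in\ell_1$. If all these sequences converge in $\ell_1$, take $\bw^r=\bv^r$.

Otherwise, after passing to a further subsequence, there are a node $s_0$, a number $\eta>0$ and disjoint finite sets $F_r$ with $\|F_rc_{s_0}(\bv^r)\|_1\ge\eta$. Consider the $1$-unconditional norm $\|b\|_*=\|\bigoplus_rb(r)\bv^r\|$ on $c_{00}$. By \eqref{anti}, $\eta\|b\|_1\le\|b\|_*\le\|b\|_1$. James' theorem gives non-negative vectors $b_1<b_2<\cdots$ with
$$\|b_l\|_*=1,\qquad\Bigl\|\sum_l\lambda_lb_l\Bigr\|_*\ge\tfrac23\|\lambda\|_1\quad(\lambda\in c_{00}).$$
For internal $s\in T_d$, the vectors $g_{s,l}=\sum_rb_l(r)|c_s(\bv^r)-c_s|$ are bounded in $\ell_1$ and tend to zero pointwise as $l\to\infty$. The functions $G\mapsto\sum_{i\in G}g_{s,l}(i)$ are therefore continuous, uniformly bounded and pointwise null on the compact space $\cG_d$. So they are weakly null in $C(\cG_d)$.

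Fix $r$. Apply Mazur's theorem simultaneously to the sequences corresponding to the first $r$ internal nodes, in a fixed enumeration, and to the basis of $c_0$. We get a probability vector $\lambda\in c_{00}$, supported in $[r,\infty)$, with $\|\lambda\|_\infty\le1/(6r)$ and $\|\sum_l\lambda_lg_{s,l}\|_{\cG_d}\le1/r$ for these nodes. Let $b=\sum_l\lambda_lb_l$, and let $\bw^r$ be the normalization of $\bigoplus_{r'}b(r')\bv^{r'}$. By \eqref{cut}, $|\bw^r|_r\le\frac32(1+2r\|\lambda\|_\infty)\le2$. Since $\|b\|_1\le1/\eta$, we also have
$$\Delta_\tau(\bw^r)\le\frac3{2\eta}\sup_{r'\ge r}\Delta_\tau(\bv^{r'}),\qquad c_s(\bw^r)\le\frac32\Bigl(\frac{c_s}\eta+\sum_l\lambda_lg_{s,l}\Bigr).$$
These inequalities give \eqref{array} and \eqref{tight}.

\emph{Step 3.} Choose a term $u_r$ of each $\bw^r$ so that $u_1<u_2<\cdots$, $\supp_{(x_i)}u_r\in\cS_\gamma$, and $p(u_r)-p(\bw^r)\to0$ for all $p\in\cP$. Then $|\bu|_n\le2$ for all $n$. Let $\tau=(s,\cH)$ be a test in $T_d$ of height less than $\gamma$. Splitting the members of $\cH$ at a point $K'$ and letting $K'\to\infty$, we get
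$$q^K_\tau(\bw^r)\le\|(K,\infty)c_s(\bw^r)\|_{\cG_d}+\Delta_\tau(\bw^r).$$
Letting $r\to\infty$ and then $K\to\infty$ gives $\Delta_\tau(\bu)=0$.
\end{proof}

Call a normalized block sequence $\bu$ \emph{$d$-tame} if $|\bu|_{n_k}\le2$ for all leaves $k\in T_d$ and $\Delta_\tau(\bu)=0$ for all tests in $T_d$ of height less than $\beta_d$. For $\alpha=1$ the second condition is void.

\begin{corollary}\label{tame}
Every normalized block sequence $(x_i)$ has a block sequence which is $d$-tame for all $d$. For each $D$, it also has an $\alpha$-simple block sequence which is $d$-tame for all $d\le D$.
\end{corollary}

\begin{proof}
For the first assertion, use Proposition \ref{kill} with $\gamma=\alpha$. For the second, if $\alpha\ge2$, use it with $\gamma=\max_{d\le D}\beta_d<\alpha$. If $\alpha=1$, only $D$ leaves are involved, and the normalization of a suitable $\bigoplus_{l\le n}(x_i)$ works by Lemma \ref{averages}.
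\end{proof}

\subsection{Upper estimates}
In this subsection, sums over $s\in T_d$ run over internal nodes, and sums over $k\in T_d$ run over leaves.

\begin{lemma}\label{upper}
Let $\bu$ be a normalized block sequence. For all $d,D,n\in\nn$ and $J\ge0$,
\begin{gather}
\sum_{s\in T_d}\Delta_s(\bu)\le P^0_d(\bu),\label{U1}\\
P^J_d(\bu;n)\le P^0_d(\bu)+\sum_{s\in T_d}\Delta_s(\bu;n)+\sum_{k\in T_d,\,k>J}p_k(\bu;n),\label{U2}\\
R_J(\bu;n)\le\Bigl(\sum_{d\le D}P^J_d(\bu;n)^2\Bigr)^{1/2}+\sqrt n+n\Bigl(\sum_{d>D}P^0_d(\bu)^2\Bigr)^{1/2}.\label{U3}
\end{gather}
If $\bu$ is $d$-tame for all $d\le D$, then
\begin{equation}\label{U4}
\Bigl(\sum_{d\le D}P^J_d(\bu;n)^2\Bigr)^{1/2}\le2+\frac{4n}{m_{J+1}}.
\end{equation}
\end{lemma}

\begin{proof}
For every $N$ we have $\sum_{s\in T^N_d}\Delta_s(\bu)\le\sum_{s\in T^N_d}q^N_s(\bu)\le P^0_d(\bu)$. This gives \eqref{U1}.

Write $W_N(x)=Q^N_d(\pi_Jx)$, which is non-decreasing in $N$ by \eqref{Q}. Let $y_1<\dots<y_n$ and $N_l=\max\supp y_l$. Considering, for a given $N$, the first $l$ with $N_l>N$, we see that
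$$P^J_d(y_1+\dots+y_n)\le\max_l\bigl(P^0_d(y_l)+W_{N_l}(y_{l+1}+\dots+y_n)\bigr).$$
In the iterated limit, $N_l$ stays fixed while the later limits are taken. Thus $P^J_d(\bu;n)\le P^0_d(\bu)+\lim_NW_N(\bu;n)$. Moreover,
$$W_N(\bu;n)\le\sum_{s\in T_d}q^N_s(\bu;n)+\sum_{k\in T_d,\,k>J}p_k(\bu;n).$$
Here $q^N_s(\bu;n)\le np_s(\bu)$, and $\sum_{s\in T_d}p_s(\bu)\le h_d$ by \eqref{anti}. Dominated convergence gives \eqref{U2}.

The vectors $a_j=(P^0_d(u_j))_{d>D}$ lie in the unit ball of $\ell_2$ and converge weakly along $\cU$ to $a=(P^0_d(\bu))_{d>D}$. So the iterated limit of $\|a_{j_1}+\dots+a_{j_n}\|_2^2$ is at most $n+n^2\|a\|_2^2$, which gives \eqref{U3}.

If $\bu$ is $d$-tame, then Lemma \ref{c0}, \eqref{U1} and \eqref{U2} give
$$P^J_d(\bu;n)\le2P^0_d(\bu)+2n\sum_{k\in T_d,\,k>J}1/m_k.$$
Since $\sum_dP^0_d(\bu)^2\le1$, \eqref{U4} follows.
\end{proof}

\subsection{Proof of Proposition \ref{properties}}

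\begin{proof}[Proof of (i)]
Given $t$, choose $J\ge1$ so large that $\eta=6t/m_{J+1}$ satisfies
$$2/m_{J+1}+2\sqrt{2\eta}\le1/(2t),$$
and let $n=n_{J+1}$. Fix $(x_i)$. We claim that some normalized $\alpha$-simple block sequence $\bw$ of $(x_i)$ has $|\bw|_n>t$.

Suppose not. For each $D$, let $\bu^D$ be an $\alpha$-simple sequence which is $d$-tame for all $d\le D$ (Corollary \ref{tame}). Let $\bv^D$ be the normalization of $\bigoplus_{l\le n}\bu^D$. Since $|\bu^D;n|_n\ge n$, our assumption gives $\|\bu^D;n\|\ge n/t$. The vector $a^D=(P^J_d(\bv^D))_d$ lies in the unit ball of $\ell_2$, and by \eqref{U4}
$$\|[1,D]a^D\|_2\le t(2/n+4/m_{J+1})\le\eta.$$
Choose $D_1<\dots<D_n$ with $\|(D_{l+1},\infty)a^{D_l}\|_2<\eta$ for $l<n$. Then $\langle a^{D_l},a^{D_{l'}}\rangle<2\eta$ for $l<l'$. By weak convergence we can choose, arbitrarily far out, vectors $y_1<\dots<y_n$ such that $y_l$ is a term of $\bv^{D_l}$ and
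$$\sum_dP^J_d(y_l)P^J_d(y_{l'})<2\eta\qquad(l<l').$$
Then $R_J(\sum_{l\in F}y_l)\le\sqrt{2\eta}\,|F|+\sqrt n$ for every $F$. By Lemma \ref{basic} and the inequality $C_J\le\sqrt n/m_{J+1}$,
$$\Bigl\|\sum_ly_l\Bigr\|\le\bigl(2/m_{J+1}+2\sqrt{2\eta}\bigr)n\le\frac n{2t},\qquad\text{while}\qquad\Bigl|\sum_ly_l\Bigr|_n\ge n.$$
A block sequence of such sums is $\alpha$-simple. This contradiction proves the claim.

By Lemma \ref{averages} there is also a normalized $\alpha$-simple block sequence $\bv$ of $(x_i)$ with $|\bv|_n\le2$. Choose terms $x<y$ of $\bw$ and $\bv$, respectively, with $|x|_n>t$ and $|y|_n<3$. If they are far enough out, the union of their supports with respect to $(x_i)$ belongs to $\cS_\alpha$.
\end{proof}

\begin{proof}[Proof of (ii)]
The first assertion is part of Lemma \ref{averages}. Let $\delta=\lim_n\|\bu;n\|/n$. By \eqref{cut}, $|\bu;Ln|_r\le(L+2r)\|\bu;n\|$ for all $L$, $n$ and $r$. Hence $\lim_np_k(\bu;n)/n\le\delta/m_k$ for every leaf $k$.

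For internal $s\in T_d$, put $w_j(i)=(p_{s\cat i}(u_j)-p_{s\cat i}(\bu))^+$. Then
$$q^K_s(\bu;n)\le\|\bw;n\|_{\cG_d}+n\|(K,\infty)c_s(\bu)\|_1.$$
So $\Delta_s(\bu;n)\le\|\bw;n\|_{\cG_d}$, which is $o(n)$ by (BS).

Divide \eqref{U2} by $n$. Dominated convergence applies, by \eqref{anti} and \eqref{U1}, and gives $\lim_nP^0_d(\bu;n)/n\le\delta\sum_{k\in T_d}1/m_k$, where the sum is over leaves. By \eqref{U3},
$$\delta\le\frac\delta2+\Bigl(\sum_{d>D}P^0_d(\bu)^2\Bigr)^{1/2}$$
for every $D$. Thus $\delta=0$.
\end{proof}

\begin{proof}[Proof of (iii)]
Let $\alpha\ge2$ and let $Y$ be a block subspace. By the choice of $(\beta_d)$, it suffices to find an $A$-controlled $\cG_d$-system of depth $d^2$ in $Y$ for every $d\ge2$.

By Corollary \ref{tame}, $Y$ has a block sequence $\bu$ which is $d$-tame for all $d$. Letting $D\to\infty$ in \eqref{U3} and \eqref{U4}, we get $R_J(\bu;n)\le2+\sqrt n+4n/m_{J+1}$ for all $J$ and $n$. For $k\ge2$ we can therefore choose terms $y_1<\dots<y_{n_k}$ of $\bu$, arbitrarily far out, such that
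$$R_J\Bigl(\sum_{l\in F}y_l\Bigr)\le4\sqrt{n_k}+\frac{4|F|}{m_{J+1}}\qquad\text{for all $F$ and }J\in\{k-1,k\}.$$
Put $x_k=(m_k/n_k)\sum_ly_l$, arranging that $x_2<x_3<\cdots$. Then
\begin{equation}\label{exact}
p_k(x_k)\ge1,\qquad\|x_k\|\le|x_k|_{n_{k-1}}\le10,\qquad R_k(x_k)\le5m_k/m_{k+1}\le2^{-k}.
\end{equation}
The middle estimate is Lemma \ref{basic} with $J=k-1$, $\eta=4/m_k$ and $B=4\sqrt{n_k}$, since $C_{k-1}B=n_k/m_{k+1}$. The other two are immediate.

Fix $d\ge2$. For $s\in T_d$, let $V_s$ be the set of vectors $x=\sum_k\lambda(k)x_k$, where $\lambda\in c_{00}$ is supported on the leaves which equal or extend $s$, and $\rho^0_s(\lambda)=\|\lambda\|_1=1$. These sets form a $\cG_d$-system. By \eqref{exact}, such a vector has $\pi_0x\ge|\lambda|$, and so $1\le p_s(x)\le\|x\|\le10$.

Let $s$ be internal and $g_i\in V_{s\cat i}$ for $i\in\nn$. The $g_i$ have disjoint finite supports with respect to $(x_k)$. Hence there is $f$ such that $i'>f(i)$ implies $g_i<g_{i'}$ and $\max\supp g_i<i'$, where the support is taken in $\Xa$. Let $M$ be $f$-sparse, let $z\in c_{00}(M)$, and write $x=\sum_iz(i)g_i=\sum_k\lambda(k)x_k$. Then $\|\lambda\|_1=\|z\|_1$ and $\|\lambda\|_\infty\le\|z\|_\infty\le\|z\|_{\cG_d}$.

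Fix $J\ge1$ and $N\ge0$. By \eqref{exact}, $p_{k'}(x_k)\le10/m_{k'}$ for $k'<k$, and $p_k(x_k)\le10$. So we have, coordinatewise,
$$\pi_J((N,\infty)x)\le w+w_N+\sum_k|\lambda(k)|\,\pi_k((N,\infty)x_k).$$
Here $w(k)=10\|z\|_1/m_k$ for $k>J$, $w_N(k)=10|\lambda(k)|$ if $\max\supp x_k>N$, and the remaining coordinates of $w$ and $w_N$ are zero.

The vector $w_N$ is supported on leaves extending $s$, and $\rho^0_s(w_N)\le10\|z\|_{\cG_d}$. If $s\notin T^N_d$, then only the last ancestor of $s$ in $T^N_d$ contributes to $Q^N_d(w_N)$, and it contributes at most $\rho^0_s(w_N)$. If $s\in T^N_d$, then only $s$ and its extensions contribute. The node $s$ contributes at most $\rho^0_s(w_N)$. Its proper extensions contribute at most the sum of $10|z(i)|$ over those $i\in M$ with $i\le N<\max\supp g_i$. By sparseness there is at most one such $i$. In both cases, $Q^N_d(w_N)\le20\|z\|_{\cG_d}$.

Since also $\|x\|_\infty\le10\|z\|_\infty$, we conclude that
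$$R_J(x)\le\|w\|_1+20\|z\|_{\cG_d}+\sum_k|\lambda(k)|R_k(x_k)\le\frac{20}{m_{J+1}}\|z\|_1+21\|z\|_{\cG_d}.$$
The same holds for every restriction of $z$. Apply Lemma \ref{basic} to the vectors $z(i)g_i$, with norm bounds $10|z(i)|$, $\eta=2/m_{J+1}$ and $B=21\|z\|_{\cG_d}$. This yields
$$\|x\|\le\frac{50}{m_{J+1}}\|z\|_1+21C_J\|z\|_{\cG_d}\le2^{-J}\|z\|_1+A_J\|z\|_{\cG_d},$$
which is \eqref{control}. So the system is $A$-controlled.
\end{proof}

\end{document}
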